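\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.55cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathsf F}
\newcommand{\KK}{\mathsf K}
\newcommand{\yy}{\mathbf y}
\newcommand{\tO}{\widetilde O}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\DeclareMathOperator{\diver}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
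\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{nosep}
\title{A central limit theorem and bootstrap\\
for the unsmoothed adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish a limit law for the adapted Wasserstein distance between the true law of a process and its adapted empirical measure, with no smoothing of either. Let $\mu$ be a law on $([0,1]^d)^T$ with a smooth positive density, which for $d\ge2$ remains smooth under reflection at the boundary. Let $\nu_n$ be the adapted empirical measure of $n$ independent paths. For every $d\ge1$ and every $T\ge2$, the cost $S_n=\AW_2(\mu,\nu_n)^2$ satisfies
\[
 \frac{S_n-\E S_n}{\sqrt{\Var S_n}}\ \Longrightarrow\ \NN(0,1).
\]
The limit is thus Gaussian in all dimensions, unlike in the one-period problem. For $d\le2$ we determine the order of the variance up to logarithmic factors. For $d\le3$, resampling from a pilot density estimate is consistent in Kolmogorov distance and gives confidence balls for $\mu$ itself with asymptotically exact coverage. For $d\ge4$, a vanishing relative enlargement of the radius gives valid coverage. The proof rests on a uniform displacement bound for optimal bicausal couplings. As a consequence, we obtain error bounds for optimal stopping values that carry no smoothing bias.
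\end{abstract}

\section{Introduction}

The value of a multi-period decision problem depends on how information is revealed, and the ordinary Wasserstein distance on path space does not see this. The nested distance of Pflug and Pichler \cite{PP}, now usually called the adapted Wasserstein distance $\AW_p$, corrects the defect by allowing only bicausal couplings. Values of stopping and hedging problems are Lipschitz with respect to it \cite{BBBE}. To quantify the error of a model built from data, one therefore wants the sampling distribution of its adapted distance to the true law $\mu$.

The ordinary empirical measure is inconsistent in $\AW_p$. Backhoff, Bartl, Beiglb\"ock, and Wiesel \cite{BBBW} restored consistency by rounding the observed paths to a grid whose mesh tends to zero. The resulting scenario tree $\nu_n$ is the \emph{adapted empirical measure}. They proved rates and deviation inequalities, which Acciaio and Hou \cite{AH} extended to unbounded state spaces. These results bound the error but do not describe its distribution.

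A distributional theory is available after Gaussian smoothing at a fixed bandwidth. Larsson, Park, and Wiesel \cite{LPW} obtained the rate $n^{-1/2}$ in that setting, and Wang \cite{Wang} proved a limit law and bootstrap consistency by linearizing $\AW_p$ around the smoothed law. The object of inference is then the smoothed law, and its distance to $\mu$ remains as a bias that does not decrease with $n$. Without smoothing, limit laws under the null are difficult even for one period; see \cite[Section~7, Problem~3]{survey}. They were found only recently for the uniform law on the torus, by Feng and Mordant \cite{FM} in dimensions $2\le d\le4$ and by Feng \cite{Feng} for $d\ge5$. Those limits are not Gaussian when $d\le3$. We know of no limit law for the unsmoothed adapted distance between a continuous law and its adapted empirical measure.

This paper provides one. For a smooth positive density on $([0,1]^d)^T$, subject to a reflection condition when $d\ge2$, we prove that
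\[
 \frac{\AW_2(\mu,\nu_n)^2-\E\AW_2(\mu,\nu_n)^2}
      {\sqrt{\Var\AW_2(\mu,\nu_n)^2}}
 \ \Longrightarrow\ \NN(0,1)
 \qquad\text{for all }d\ge1,\ T\ge2 .
\]
The mesh is that of \cite{BBBW}, and no Markov property, monotonicity, or weak dependence across time is required. We also show that, for $d\le3$, a bootstrap reproduces the law of this cost, including its centering, on the scale of the fluctuations. This yields adapted confidence balls for $\mu$ with asymptotically exact level.

The linearization used at fixed bandwidth is not available here. The tree is atomic, and the transport is nonlinear at the scale of the mesh in every period. Moreover, the first-period cost is itself random, because it contains the values of all later periods. We proceed in three steps. First, we show that the cost in each period is close to a quadratic form determined by the adapted gradients of \cite{Wang}. We deduce that an optimal coupling moves \emph{every} path by at most the mesh times a power of $\log n$. Second, we show that the effect of adding one path depends essentially only on the paths that start nearby. Third, we approximate the cost by a sum of many independent local terms and prove a variance lower bound that dominates the error.

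Several ideas come from earlier work. Linearization by dual potentials and the Efron--Stein inequality is due to del Barrio and Loubes \cite{dBL}, and localization of add-one costs is a standard device in geometric probability \cite{PY}. The displacement bound is in the spirit of the PDE approach to matching \cite{AST} and of the large-scale regularity theory of Goldman, Huesmann, and Otto \cite{GHO}. Its proof uses a level-set argument of De Giorgi type. Passing from a Poisson sample to a fixed sample size follows the conditioning method in \cite{Holst}. The variance lower bounds adapt the methods of \cite{AB,Cha}.

Section~\ref{sec:main} states the results and their limitations, and Section~\ref{sec:application} treats optimal stopping. Section~\ref{sec:proofs} contains the proofs, except for the variance lower bound, which is proved in Section~\ref{sec:variance}.

\section{Main results}\label{sec:main}

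\subsection{Setting}

Fix $d\ge1$ and $T\ge2$, and put $\Omega=[0,1]^d$ and $d_*=\max(d,2)$. A coupling $(X,Y)$ of two laws on $\Omega^T$ is \emph{bicausal} if, for every $t$, $Y_{1:t}$ is independent of $X$ given $X_{1:t}$, and $X_{1:t}$ is independent of $Y$ given $Y_{1:t}$. With $\Pi_{\rm bc}$ denoting the set of such couplings,
\[
 \AW_2(\mu,\nu)^2=\min_{\pi\in\Pi_{\rm bc}(\mu,\nu)}
 \int\sum_{t=1}^T|x_t-y_t|^2\,d\pi(x,y).
\]

\begin{assumption}\label{ass}
The law $\mu$ has a strictly positive density $\rho\in C^\infty(\Omega^T)$. If $d\ge2$, the extension of $\rho$ that is even and $2$-periodic in each scalar variable is also $C^\infty$.
\end{assumption}

For scalar processes there is no boundary condition. For $d\ge2$, the condition plays the role of the torus in \cite{FM,Feng}. It holds, for example, for positive cosine polynomials and for reflected Brownian motion in $\Omega$ observed at $T$ distinct positive times.

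Define the mesh $h$ and an auxiliary scale $\eta$ by
\begin{equation}\label{eq:mesh}
 h=\frac1{\lceil n^{1/(d(T-1)+d_*)}\rceil},
 \qquad
 \eta=\begin{cases}h,&d\le2,\\ h^{3/2},&d=3,\\ h^2,&d\ge4.\end{cases}
\end{equation}
Thus $h\sim n^{-1/(T+1)}$ for $d=1$ and $h\sim n^{-1/(dT)}$ for $d\ge2$, as in \cite{BBBW}. Divide $\Omega$ into cubes of side $h$ and let $\GG$ be the set of their centers, called \emph{sites}. Write $[z]$ for the center of the cube containing $z$, and apply $[\,\cdot\,]$ to paths date by date. For independent paths $X^{(1)},\dots,X^{(n)}$ with law $\mu$, set
\[
 \nu_n=\frac1n\sum_{i=1}^n\delta_{[X^{(i)}]},
 \qquad S_n=\AW_2(\mu,\nu_n)^2 .
\]

\subsection{Limit distribution and bootstrap}

\begin{theorem}[Central limit theorem]\label{thm:clt}
Under Assumption~\ref{ass}, there are $c,C>0$ such that, for large $n$,
\begin{equation}\label{eq:var}
 c\,\frac{\eta^2}{n}\le\Var S_n\le(\log n)^C\,\frac{h^2}{n}.
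\end{equation}
Moreover, as $n\to\infty$,
\begin{equation}\label{eq:clt}
 \frac{S_n-\E S_n}{\sqrt{\Var S_n}}\Longrightarrow\NN(0,1).
\end{equation}
The convergence \eqref{eq:clt} also holds with $\AW_2(\mu,\nu_n)$ in place of $S_n$.
\end{theorem}

For the bootstrap, let $\kappa=\kappa(d,T)$ be the integer fixed in Section~\ref{sec:proofs}. An estimator $\widetilde\rho_n$ is a \emph{pilot} if, with probability tending to one, it is the density of a law $\widetilde\mu_n$ satisfying Assumption~\ref{ass} and
\begin{equation}\label{eq:pilot}
 \|\widetilde\rho_n-\rho\|_{C^\kappa}\le n^{-1/2}h^{-1/3}.
\end{equation}
A pilot can be built from the same sample. Take the projection estimator on the first $K=\lceil n^b\rceil$ basis functions in each variable, using Legendre polynomials if $d=1$ and cosines if $d\ge2$. In $C^\kappa$, its bias decays faster than every power of $K$ and its random error is $O_\Pp(K^Cn^{-1/2})$. Any sufficiently small $b=b(d,T)>0$ therefore works.

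Given the data, draw $n$ paths from $\widetilde\mu_n$ and form their adapted empirical measure $\nu_n^*$. Put $S_n^*=\AW_2(\widetilde\mu_n,\nu_n^*)^2$. Write $\Pp^*$ for probability given the data and $q^*_{n,1-\alpha}$ for the conditional $(1-\alpha)$-quantile of $S_n^*$. Define the radius $\widehat r_n$ by
\[
 \widehat r_n^{\,2}=q^*_{n,1-\alpha}+n^{-1/2}h^{3/2}\,\mathbf 1_{\{d\ge4\}}.
\]

\begin{theorem}[Bootstrap and confidence balls]\label{thm:boot}
Suppose Assumption~\ref{ass} holds, $\widetilde\rho_n$ is a pilot, and $\alpha\in(0,1)$. If $d\le3$, then
\[
 \sup_{a\in\R}\bigl|\Pp^*(S_n^*\le a)-\Pp(S_n\le a)\bigr|\longrightarrow0
 \quad\text{in probability},
\]
and $\Pp(\AW_2(\mu,\nu_n)\le\widehat r_n)\to1-\alpha$. For every $d$, we have $\widehat r_n^{\,2}/\E S_n\to1$ in probability and
\[
 \liminf_{n\to\infty}\Pp\bigl(\AW_2(\mu,\nu_n)\le\widehat r_n\bigr)\ge1-\alpha .
\]
\end{theorem}

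\begin{remark}[Scope]
We treat only the quadratic cost, and we give no closed form for $\E S_n$ or $\Var S_n$. The bounds \eqref{eq:var} match up to logarithms only for $d\le2$, and we prove exact coverage only for $d\le3$. Under Assumption~\ref{ass}, smooth density estimators converge faster than $\nu_n$. The interest of $\nu_n$ is that it is a finite tree, on which decision problems can be solved directly.
\end{remark}

\subsection{Uniform displacement bound}

Both theorems depend on the following property of optimal couplings.

\begin{proposition}[Uniform displacement]\label{prop:uniform}
Suppose Assumption~\ref{ass} holds and fix $K>0$. With probability $1-O(n^{-K})$, every optimal bicausal coupling $(X,Y)$ of $\mu$ and $\nu_n$ satisfies $|X-Y|\le h(\log n)^{3T+1}$ almost surely.
\end{proposition}

\section{Application to optimal stopping}\label{sec:application}

For $L$-Lipschitz payoffs $g=(g_1,\dots,g_T)$ on $\Omega$, let $\mathsf V_g(\nu)=\sup_\tau\E_\nu[g_\tau(X_\tau)]$, where $\tau$ ranges over stopping times of the canonical filtration. The stability bound $|\mathsf V_g(\mu)-\mathsf V_g(\nu)|\le L\,\AW_2(\mu,\nu)$ is proved in \cite[Proposition~3.1]{Wang}. Combined with Theorem~\ref{thm:boot}, it gives the following.

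\begin{corollary}[Error radius for the true stopping values]
Under the hypotheses of Theorem~\ref{thm:boot},
\[
 \liminf_{n\to\infty}\Pp\Bigl(|\mathsf V_g(\nu_n)-\mathsf V_g(\mu)|\le L\widehat r_n
 \text{ for all $L$ and all $L$-Lipschitz $g$}\Bigr)\ge1-\alpha .
\]
\end{corollary}

The value $\mathsf V_g(\nu_n)$ is computed by backward induction on a tree with at most $n$ leaves. The target is the value under $\mu$, so no separate bound on a smoothing bias is needed.

\section{Proofs of the main results}\label{sec:proofs}

Constants $c,C>0$ depend only on $d$, $T$, $\min\rho$, and $\|\rho\|_{C^\kappa}$. Here $\kappa=\kappa(d,T)$ is the finite number of derivatives needed for the elliptic estimates below. We take $n$ large and put $\ell=\log n$. We write $a\preceq b$ or $a=\tO(b)$ for $|a|\le\ell^Cb$. An event is \emph{negligible} if its probability is $O(n^{-K})$ for every $K$. The ball $\BB(z,R)$ is closed and taken within $\Omega$. We use the same symbol for a density and its measure. With $m_t=nh^{dt}$, definition \eqref{eq:mesh} gives
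\begin{equation}\label{eq:scales}
 m_{T-1}\asymp h^{-d_*},\qquad h^2\le\eta\le h,\qquad
 m_1^{-1/2}\le C\eta,\qquad hn^{-1/2}\le C\eta^2h^{1/2}.
\end{equation}

\subsection{Conditional laws and adapted gradients}

For a history $x\in\Omega^t$, let $\mu^x$ be the conditional law of the remaining path, with density $\rho^x$. Let $k^x$ be the conditional density of the next state, so that $k^\varnothing=\rho_1$ is the first marginal. The inverse Rosenblatt map $\mathcal R^x$ is a triangular diffeomorphism of $\Omega^{T-t}$, smooth in $x$, that sends Lebesgue measure to $\mu^x$. Consequently,
\begin{equation}\label{eq:rosenblatt}
 W_\infty(k^x,k^{\bar x})\le C|x-\bar x|,\qquad
 \AW_2(\mu^x,\nu)^2=\min_{\pi\in\Pi_{\rm bc}({\rm Leb},\nu)}\int|\mathcal R^x(u)-y|^2\,d\pi .
\end{equation}
In particular, $x\mapsto\AW_2(\mu^x,\nu)^2$ is $C$-Lipschitz for every $\nu$.

\begin{lemma}[Derivative in the last observed state]\label{lem:gradient}
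Let $1\le t\le T$ and $x=(x',z)\in\Omega^{t-1}\times\Omega$. There are functions $\phi^x:\Omega^{T-t}\to\R^d$, jointly smooth in all variables, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The matrix $A(x)=I+\int\phi^x\otimes\nabla_z\rho^x$ is symmetric and $A\ge I$. If $d\ge2$, then $A(x',\cdot)$ has a smooth $2$-periodic extension with $A(x',\varsigma z)=\varsigma A(x',z)\varsigma$ for each coordinate reflection $\varsigma$.
\item For every law $\nu$, every $x'$, and almost every $z$, the function $U(x)=\AW_2(\mu^x,\nu)^2$ satisfies
\[
 \nabla_zU(x)=2\int\phi^x\,d(\mu^x-\nu)+O(U(x)).
\]
\end{enumerate}
For $t=T$ we take $U=0$, $\phi=0$, and $A=I$.
\end{lemma}

\begin{proof}
The \emph{adapted gradient} of a function $F$ under $\mu^x$ is the field $(\E_{\mu^x}[\nabla_iF\mid X_{t+1:i}])_{i>t}$. By backward induction we construct jointly smooth $\Phi_t^x:\Omega^{T-t}\to\R^{dt}$ with $\int\Phi_t^x\,d\mu^x=0$. We require that, for $e\in\R^{dt}$, the adapted gradient $v^{x,e}$ of $e\cdot\Phi_t^x$ be tangent to the boundary and satisfy
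\begin{equation}\label{eq:continuity}
 \int F\,\partial_e\rho^x=\int\nabla F\cdot v^{x,e}\,d\mu^x
 \qquad\text{for all smooth }F .
\end{equation}
Start with $\Phi_T=0$, and suppose $\Phi_t$ has been constructed. Taking $F=e'\cdot\Phi_t^x$ shows that $g=\int\Phi_t^x\otimes\nabla_x\rho^x$ is the Gram matrix of the fields $v^{x,e}$. Hence $A=I+g_{tt}$ is symmetric and $A\ge I$.

Given $e\in\R^{d(t-1)}$, we seek a function $\chi$ and a boundary-tangent field $a$ on $\Omega$ with
\begin{equation}\label{eq:cell}
 Aa=\nabla\chi-g_{t,<t}\,e,\qquad
 \diver(k^{x'}a)=-\partial_ek^{x'},\qquad \int\chi\,k^{x'}=0 .
\end{equation}
For $d=1$, two integrations give a smooth solution. For $d\ge2$, carry out the entire induction on the torus, using the even periodic extension of $\rho$. There \eqref{eq:cell} is a uniformly elliptic equation for $\chi$, with a unique solution that is smooth in $(x',z)$. By uniqueness the construction commutes with coordinate reflections. This gives the symmetry of $A$, and it shows that $a$ is tangent to $\partial\Omega$.

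The solution is linear in $e$, so we may define
\[
 e\cdot\Phi_{t-1}^{x'}(z,\cdot)=\chi(z)+(e,a(z))\cdot\Phi_t^{(x',z)} .
\]
Differentiating $\int\Phi_t^x\,d\mu^x=0$ shows that the $t$-th block of its adapted gradient is $\nabla\chi-g_{t,<t}e-g_{tt}a=a$. The later blocks are $v^{x,(e,a)}$. By \eqref{eq:cell},
\[
 \partial_e\int F\,d\mu^{x'}
 =\int k^{x'}(z)\,(\partial_e+a\cdot\nabla_z)\Bigl[\int F(z,\cdot)\,d\mu^{(x',z)}\Bigr]dz .
\]
Applying \eqref{eq:continuity} at date $t$ inside this integral gives \eqref{eq:continuity} at date $t-1$. This completes the induction. Let $\phi^x$ be the last block of $\Phi_t^x$; then (i) holds.

For (ii), let $e$ be a direction in the variable $z$, and let $(X,Y)$ be optimal for $U(x)$. By \eqref{eq:continuity}, the flow of $\tau\mapsto v^{x+\tau e,e}$ sends $\mu^x$ to $\mu^{x+\tau e}$. This flow and its inverse are block triangular. Applying it to $X$ therefore gives a smooth upper bound for $U(x+\tau e)$, with equality at $\tau=0$. At a point of differentiability it follows that
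\[
 \partial_eU=2\E[v^{x,e}(X)\cdot(X-Y)]=2\E[\nabla(e\cdot\phi^x)(X)\cdot(X-Y)],
\]
where the second equality uses causality. Taylor's formula gives (ii).
\end{proof}

\subsection{One-period transport with nearly quadratic costs}

Fix a history $x$ of length less than $T$, and write $k=k^x$ and $A=A(x,\cdot)$.

\paragraph{Test functions.}
Let $R\le1/8$, and let $E\subset\BB(z_0,2R)$ have volume $|E|\ge cR^d$. Let $\zeta_E$ be the mean-zero solution of
\begin{equation}\label{eq:test}
 \int_\Omega\nabla u\cdot A^{-1}\nabla\zeta_E\;k=\frac1{|E|}\int_Eu-\int_\Omega u
 \qquad\text{for all Lipschitz }u .
\end{equation}
With $\varrho(z)=R+|z-z_0|$, it satisfies
\begin{equation}\label{eq:green}
\begin{gathered}
 |\zeta_E|\le C\log(2/R)\,\varrho^{2-d_*},\qquad |\nabla\zeta_E|\le C\varrho^{1-d},\\
 |\nabla\zeta_E(z)-\nabla\zeta_E(z')|\le Cr\log(2R/r)\,\varrho(z)^{-d}
 \qquad(|z-z'|\le r\le R).
\end{gathered}
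\end{equation}
For two such sets with centers $z_1$ and $z_2$,
\begin{equation}\label{eq:dipole}
 \|\nabla\zeta_{E_1}-\nabla\zeta_{E_2}\|_{L^1}\le C(R+|z_1-z_2|)\log(2/R).
\end{equation}

For $d=1$ these bounds follow from $\zeta_E'=(A/k)(z-|E\cap[0,z]|/|E|)$. For $d\ge2$, Lemma~\ref{lem:gradient}(i) turns \eqref{eq:test} by reflection into an equation with smooth coefficients on a torus. Its Green kernel $G(z,z')$ obeys the classical estimates (see, e.g., \cite[Chapter~4]{Aubin}). At distance $r$, the kernel is $O(r^{2-d})$, or logarithmic if $d=2$, and its derivatives of order $i\in\{1,2\}$ are $O(r^{2-d-i})$. Averaging over $z'\in E$ gives \eqref{eq:green} and \eqref{eq:dipole}. For the two difference bounds, use first derivatives near the singularity and second derivatives away from it.

\paragraph{The transport problem.}
Let $w$ be a probability on $\GG$, and let $c_j$, $j\in\GG$, be Lipschitz functions on $\Omega$. Suppose that, for some $s>0$, all $j$, and almost every $z$,
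\begin{equation}\label{eq:H}
\begin{gathered}
 W_\infty(k,w)\le s,\qquad |z-j|^2\le c_j(z)\le C_0(s+|z-j|)^2,\\
 |\nabla c_j(z)-2A(z)(z-j)|\le C_0(s+|z-j|^2).
\end{gathered}
\end{equation}
In this subsection constants may also depend on $C_0$. Let $(Z,J)\sim\pi$ be an optimal coupling of $k$ and $w$ for the cost $c_J(Z)$. Take optimal potentials with $f=\min_j(c_j-\psi_j)$ and $\psi_j=\min_\Omega(c_j-f)$. Then $f(z)+\psi_j=c_j(z)$ on $\supp\pi$, and $\nabla f(Z)=\nabla c_J(Z)$ almost surely. In particular, $f$ is unique up to a constant. For $(z,j)\in\supp\pi$ and any $z'\in\Omega$, the inequality $f(z')\le c_j(z')-\psi_j$ gives
\begin{equation}\label{eq:basic}
 f(z')\le f(z)-|z-j|^2+C_0(s+|z'-j|)^2 .
\end{equation}

\begin{lemma}[Level sets]\label{lem:level}
Let $s'\ge s$, let $P$ be $s'$-Lipschitz, and put $g=f+P$. For $a\in[\min g,\max g]$,
\[
 \max g-a\le Cs'^2+Cs'|\{g>a\}|^{1/d},\qquad
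 a-\min g\le Cs'^2+Cs'|\{g<a\}|^{1/d}.
\]
\end{lemma}

\begin{proof}
Let $(z,j)\in\supp\pi$ and $|z'-j|\le2s'$. Then $P(z')\le P(z)+s'|z-j|+2s'^2$, so \eqref{eq:basic} gives $g(z')\le g(z)+C_1s'^2$.

Put $v(b)=k(\{g\le b\})$. For $b\ge\min g$, let $\mathcal J$ be the nonempty set of sites paired in $\supp\pi$ with a point of $\{g\le b\}$. Let $\mathcal J^r$ be its closed $r$-neighborhood in $\Omega$. Then
\[
 k(\mathcal J^{s'})\ge w(\mathcal J)\ge v(b),\qquad
 \mathcal J^{2s'}\subset\{g\le b+C_1s'^2\}.
\]
Set $\Theta(v)=\int_0^v\min(u,1-u)^{1/d-1}\,du$. By the coarea formula and the relative isoperimetric inequality in the cube, $r\mapsto\Theta(k(\mathcal J^r))$ grows at rate at least $c$ until it reaches $\Theta(1)$. Therefore
\[
 \Theta\bigl(v(b+C_1s'^2)\bigr)\ge\min\{\Theta(v(b))+cs',\,\Theta(1)\}.
\]
Iterate from $b=a$ until $v=1$, using $\Theta(1)-\Theta(v)\le C(1-v)^{1/d}$. This proves the first bound. For the second, iterate from $b=\min g$ as long as $b<a$, using $\Theta(v)\le Cv^{1/d}$.
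\end{proof}

\begin{proposition}[One-period displacement]\label{prop:displacement}
Assume \eqref{eq:H} with $s$ sufficiently small, and put $L=\log(1/s)$. Then
\[
 |Z-J|\le CsL^2\ \text{a.s.},\qquad \Lip f\le CsL^2,\qquad
 \max_{j\in\GG}|\psi_j+f(j)|\le Cs^2L^4 .
\]
\end{proposition}

\begin{proof}
Let $M=C_2L^2$, where $C_2$ will be chosen large. For $R>0$ set
\[
 H(R)=\max\Bigl\{s,\ \max_{z,z'}\frac{f(z)-f(z')}{R+|z-z'|}\Bigr\}.
\]
This function is continuous and nonincreasing, so we can fix $R$ with $R=MH(R)$. Write $H=H(R)$. Lemma~\ref{lem:level} with $P=0$ gives $\osc f\le Cs$, and hence $s\le R\le C\sqrt{Ms}$. Taking $z'=j$ in \eqref{eq:basic} gives $|Z-J|^2\le H(R+|Z-J|)+C_0s^2$. Thus
\begin{equation}\label{eq:r}
 r:=s+|Z-J|\le C\sqrt{HR}=CH\sqrt M\le R .
\end{equation}
We show that $H\le CsL$, and we may assume $H>s$.

\emph{Local energy.} By gluing, take $Z'\sim k$ with $|Z'-J|\le s$. Then $|Z-Z'|\le r$, and \eqref{eq:basic} gives $r^2\le2(f(Z)-f(Z'))+Cs^2$. Fix $z_0$. Let $\chi:\Omega\to[0,1]$ be a $1/R$-Lipschitz cutoff equal to $1$ on $\BB(z_0,R)$ and supported in $\BB(z_0,2R)$. Since $Z$ and $Z'$ have the same law,
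\[
 \E[\chi(Z)^2(f(Z)-f(Z'))]=\E[(\chi(Z')^2-\chi(Z)^2)(f(Z')-f(z_0))].
\]
The last integrand vanishes unless $Z,Z'\in\BB(z_0,3R)$. On that event it is at most $(2\chi(Z)r/R+r^2/R^2)\,4HR$. Using $r^2\le CHR$, we get $\E[\chi(Z)^2r^2]\le CH\E[\chi(Z)r]+CH^2R^d$. Young's inequality then gives $\E[r^2;Z\in\BB(z_0,R)]\le CH^2R^d$. Summing over a covering by such balls,
\begin{equation}\label{eq:energy}
 \E\bigl[r^2(R+|Z-z_0|)^{-d}\bigr]\le CH^2L\qquad\text{for every }z_0 .
\end{equation}

\emph{Two large level sets.} Choose $z_1,z_2$ with $f(z_1)-f(z_2)=HR'$, where $R'=R+|z_1-z_2|$. Put
\[
 E_1=\{f-2H|\cdot-z_1|>f(z_1)-\tfrac14HR\},\qquad
 E_2=\{f+2H|\cdot-z_2|<f(z_2)+\tfrac14HR\}.
\]
The definition of $H$ gives $E_i\subset\BB(z_i,2R)$. Lemma~\ref{lem:level} with $s'=2H$ gives $HR/4\le CH^2+CH|E_i|^{1/d}$. Since $H=R/M$, it follows that $|E_i|\ge cR^d$. The average of $f$ on $E_1$ exceeds its average on $E_2$ by at least $HR'/2$.

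\emph{Testing.} Put $\zeta=\zeta_{E_1}-\zeta_{E_2}$. By \eqref{eq:test}, \eqref{eq:H}, and \eqref{eq:r},
\[
 \tfrac12HR'\le\E[\nabla c_J(Z)\cdot(A^{-1}\nabla\zeta)(Z)]
 \le2\E[(Z-Z')\cdot\nabla\zeta(Z)]+C(s+HR)\|\nabla\zeta\|_{L^1}.
\]
Since $\E[\zeta(Z)-\zeta(Z')]=0$, the expectation on the right is a Taylor remainder. By \eqref{eq:green} and \eqref{eq:energy} it is at most $CL^2H^2\le CHR'/C_2$. With \eqref{eq:dipole} we obtain
\[
 \tfrac12H\le CH/C_2+CsL+CRL\,H .
\]
Choose $C_2$ large and then $s$ small, so that $RL$ is small. This gives $H\le CsL$, and \eqref{eq:r} yields the first claim.

The second claim follows from $\nabla f(Z)=\nabla c_J(Z)$ and \eqref{eq:H}. The formula $\psi_j=\min(c_j-f)$ gives $-(\Lip f)^2/4\le\psi_j+f(j)\le C_0s^2$, which is the third.
\end{proof}

\subsection{Configurations and one-path changes}\label{sec:config}

A \emph{configuration} $\omega$ is a finite counting measure on $\GG^T$, with total mass $|\omega|$. For $y\in\GG^t$, let $N_y$ be the number of its paths with prefix $y$. Let $\nu^y$ be the empirical law of their continuations and $w^y$ that of their next state. If $N_y=0$, use a fixed Dirac mass on the grid. Put
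\[
 V_t(x,y)=\AW_2(\mu^x,\nu^y)^2,\qquad V_T=0,\qquad \FF(\omega)=|\omega|V_0 .
\]
The dynamic programming principle \cite[Section~5]{BBLZ} states that $V_t(x,y)$ is the optimal transport cost from $k^x$ to $w^y$ for
\begin{equation}\label{eq:dpp}
 c_j(z)=|z-j|^2+V_{t+1}((x,z),(y,j)).
\end{equation}
A bicausal coupling is optimal exactly when its one-period kernels are almost surely optimal for these problems.

Let $\bar\mu$ be the law of $[X^{(1)}]$, and write $\bar\mu(y)$ for the mass of a prefix $y$. Put $\omega_m=\sum_{i\le m}\delta_{[X^{(i)}]}$, so that $\FF(\omega_n)=nS_n$. We call $\omega$ \emph{admissible} if, for all $0\le t<T$ and $y\in\GG^t$,
\begin{equation}\label{eq:admissible}
 |N_y-n\bar\mu(y)|\le\ell\sqrt{m_t},\qquad W_\infty(k^y,w^y)\le\ell h .
\end{equation}
Put $r_t=\ell^{3t+1}h$. A pair $(x,y)\in\Omega^t\times\GG^t$ is \emph{near} if $|x-y|\le r_t$. The next two lemmas use admissibility only through $N_y\asymp m_t$ and $W_\infty(k^y,w^y)\le C\ell h$.

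\begin{lemma}[Structure of each period]\label{lem:structure}
Let $\omega$ be admissible and $(x,y)$ near, with $t<T$. Consider problem \eqref{eq:dpp} with $k=k^x$ and $w=w^y$, and set
\[
 \beta_j=2\int\phi^{(x,j)}\,d\bigl(\mu^{(x,j)}-\nu^{(y,j)}\bigr).
\]
Then $\beta_j\preceq h$, and for almost every $z$,
\begin{equation}\label{eq:gradc}
 \nabla c_j(z)=2A(z)(z-j)+\beta_j+O\bigl((r_t+|z-j|)^2\bigr).
\end{equation}
Under every optimal plan the pair $((x,Z),(y,J))$ is almost surely near. Moreover,
\begin{equation}\label{eq:potentials}
 \Lip f\preceq h,\qquad \psi_j=-f(j)+\tO(h^2).
\end{equation}
Finally, for $i\in\GG$ and $\zeta_i=\zeta_{\BB(i,r_T)}$,
\begin{equation}\label{eq:representation}
 f(i)-\int_\Omega f=2\int\zeta_i\,d(k-w)+\sum_jw_j\,\beta_j\cdot(A^{-1}\nabla\zeta_i)(j)+\tO(h^2).
\end{equation}
\end{lemma}

\begin{proof}
Concatenate $W_\infty$-optimal one-period couplings and use \eqref{eq:rosenblatt}. This gives $V_{t'}(x',y')\le C(\ell h+|x'-y'|)^2$ for every date and every pair of histories. In particular $|\beta_j|\le Cr_t$.

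Apply Lemma~\ref{lem:gradient}(ii) with $\nu=\nu^{(y,j)}$, and split $\mu^{(x,z)}-\nu$ at $\mu^{(x,j)}$. The first part gives
\[
 \int\phi^{(x,z)}\,d(\mu^{(x,z)}-\mu^{(x,j)})=(A(z)-I)(z-j)+O(|z-j|^2).
\]
In the second part, replacing $\phi^{(x,z)}$ by $\phi^{(x,j)}$ costs at most $C|z-j|\,W_1(\mu^{(x,j)},\nu)\le Cr_t|z-j|$. This proves \eqref{eq:gradc}. Hence \eqref{eq:H} holds with $s=Cr_t$, and Proposition~\ref{prop:displacement} gives nearness and \eqref{eq:potentials}.

By \eqref{eq:test} and \eqref{eq:potentials}, the left side of \eqref{eq:representation} equals $\E[\nabla c_J(Z)\cdot(A^{-1}\nabla\zeta_i)(Z)]+\tO(h^2)$. Insert \eqref{eq:gradc}. Then replace $(Z-J)\cdot\nabla\zeta_i(Z)$ by $\zeta_i(Z)-\zeta_i(J)$, and replace $Z$ by $J$ in the term containing $\beta_J$. By \eqref{eq:green} and $\int\varrho^{-d}\preceq1$, each error is $\tO(h^2)$.
\end{proof}

\begin{lemma}[Changing one path]\label{lem:onepath}
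Let the admissible configurations $\omega,\omega'$ differ by adding or replacing one path. At every near pair with $t<T$,
\[
 V_t'(x,y)-V_t(x,y)\preceq h/m_t,\qquad \osc(\psi'-\psi)\preceq h^2 .
\]
\end{lemma}

\begin{proof}
Change first the costs, keeping $\pi$ as a competitor, and then the weights, using duality. This gives
\begin{equation}\label{eq:compare}
 V_t'-V_t\le\sum_j\psi_j'(w_j'-w_j)+\int(c'-c)\,d\pi .
\end{equation}
Here $\osc\psi'\preceq h$ and $\|w'-w\|_1\le C/m_t$. If $t=T-1$, then $c'=c$ and $\beta'=\beta=0$. Otherwise $c_j$ and $\beta_j$ change at no more than two sites, each of mass $O(h^d)$. Since $h^d/m_{t+1}=1/m_t$, backward induction and symmetry give the first claim.

For the second, subtract the two formulas \eqref{eq:representation}. The first terms differ by $\tO(h^{2-d_*}/m_t)=\tO(h^2)$. The second terms differ by $\tO((m_t^{-1}+h^d)\,h\cdot h^{1-d})=\tO(h^2)$. Now apply \eqref{eq:potentials}.
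\end{proof}

Let $\Xi$ be a Poisson configuration with intensity $n\bar\mu$. For $\yy\in\GG^T$, write $D_\yy Y(\omega)=Y(\omega+\delta_\yy)-Y(\omega)$. Lemma~\ref{lem:onepath} gives $D_\yy\FF\preceq h$ between admissible configurations. For even $q$ and $Y=Y(\Xi)$ of polynomial growth,
\begin{equation}\label{eq:moment}
 \|Y-\E Y\|_q\le C_q\Bigl\|\sum_\yy n\bar\mu(\yy)|D_\yy Y|^2\Bigr\|_{q/2}^{1/2}
 +C_q\Bigl(\sum_\yy n\bar\mu(\yy)\E|D_\yy Y|^q\Bigr)^{1/q}.
\end{equation}
For $q=2$ this follows from the Poincar\'e inequality $\Var Y\le\sum_\yy n\bar\mu(\yy)\E|D_\yy Y|^2$ \cite[Chapter~18]{LP}. For larger $q$, center $Y$ and apply that inequality to $Y^{q/2}$, using $|D_\yy Y^{q/2}|^2\le C_q(|Y|^{q-2}|D_\yy Y|^2+|D_\yy Y|^q)$. Then use H\"older's inequality and $\|Y\|_{q/2}\le\frac12\|Y\|_q+C_q\|Y\|_2$.

From here through Section~\ref{sec:clt}, the symbols $c_j,w_j,\beta_j,\pi,f,\psi_j$ refer to the first period $t=0$. For $\xi\in\{0,1,\dots\}^d$, let $e_\xi$ be the cosine basis function of frequency $\xi$ on $\Omega$, normalized in $C^\kappa$. An admissible configuration is \emph{regular} if
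\begin{equation}\label{eq:regular}
 \max_j|\beta_j|\le\ell\eta,\qquad
 \max_{0<|\xi|\le1/h}\Bigl|\int fe_\xi-\alpha_\xi\Bigr|\le\eta h^{1/6}.
\end{equation}
The deterministic numbers $\alpha_\xi$ are chosen in the next proof.

\begin{lemma}[Typical configurations]\label{lem:regular}
The event that $\Xi$ is not regular is negligible.
\end{lemma}

\begin{proof}
Bernstein's inequality gives the first condition in \eqref{eq:admissible}. View $\Xi$ as a rounded Poisson sample from $\mu$. Given $N_y=N$, the unrounded next states are independent with a density $\bar k$ that averages $k^x$ over the cell of $y$. Thus $W_\infty(\bar k,k^y)\le Ch$.

For every $K$, the empirical measure of these states is within $C_K(\log N)^{3/4}N^{-1/d_*}$ of $\bar k$ in $W_\infty$, with probability $1-O(N^{-K})$. For the uniform density this is \cite[Theorem~1.1]{GTS} when $d\ge2$ and the Dvoretzky--Kiefer--Wolfowitz inequality when $d=1$. The Lipschitz Rosenblatt map transfers the bound to $\bar k$. Since $N\ge ch^{-d_*}$, admissibility follows by a union bound.

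Given the counts $N_j$, the vector $\beta_j$ is an average of $N_j\ge c\eta^{-2}$ bounded independent terms. Their mean is $O(h^2)$ by the midpoint rule. Hoeffding's inequality gives the first condition in \eqref{eq:regular}.

For the second, let $G_\tau(\omega)$ be the value $V_0$ when $\rho$ is replaced by $\rho\,(1+\tau e_\xi/\rho_1)$, where $|\tau|\le h$. Only the first marginal changes, so duality gives $G_{\pm\tau}\ge G_0\pm\tau\int fe_\xi$. By \eqref{eq:rosenblatt}, $G_\tau$ is a minimum of functions of $\tau$ with uniformly bounded second derivatives. Hence $G_\tau+G_{-\tau}-2G_0\le C\tau^2$, and so
\[
 0\le G_\tau-G_0-\tau\int fe_\xi\le C\tau^2 .
\]
The first marginal moves by $O(h)$ in $W_\infty$, so Lemma~\ref{lem:onepath} also applies to $G_\tau$. By \eqref{eq:moment} and \eqref{eq:scales}, for each fixed $q$,
\[
 \|G_\tau(\Xi)-\E G_\tau(\Xi)\|_q\preceq hn^{-1/2}\le C\eta^2h^{1/2}.
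\]
Deviations larger than $\eta^2h^{2/5}$ are therefore negligible. Take $\tau=\eta h^{1/5}$ and $\alpha_\xi=\E[G_\tau(\Xi)-G_0(\Xi)]/\tau$, and apply a union bound over $\xi$.
\end{proof}

For $B\subset\GG$, let $\omega|_B$ consist of the paths of $\omega$ that start in $B$. Take $\Xi$ independent of the sample and define the \emph{hybrid} $\omega^B=\omega|_B+\Xi|_{\GG\setminus B}$. The laws of $\omega_n$, $\omega_{n-1}$, and their hybrids have densities at most $C\sqrt n$ with respect to the law of $\Xi$. The law of $\Xi+\delta_\yy$ has density $N_\yy/(n\bar\mu(\yy))$, which is bounded in $L^2$. All these configurations are therefore regular outside a negligible event. Our functionals are $O(|\omega|+n)$, so we omit negligible events from moment estimates.

Proposition~\ref{prop:uniform} now follows from Lemma~\ref{lem:structure}. The upper bound in \eqref{eq:var} follows from $D_\yy\FF\preceq h$ and the Efron--Stein inequality
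\begin{equation}\label{eq:ES}
 \Var Y(\omega_n)\le n\,\E\bigl(Y(\omega_n)-Y(\omega_{n-1})\bigr)^2 .
\end{equation}

\subsection{Locality of the first-period transport}

Fix an optimal first-period plan for each configuration, and write $\pi_j=\pi(\cdot\times\{j\})$. Normalize $f$ by $\int f\rho_1=0$. For a regular configuration, $\pi_j$ is supported in $\BB_j=\BB(j,r_1)$.

Fix one deterministic regular configuration $\omega^\circ$. For any $\omega$ put
\[
 a_j=\frac1{w_j^\circ}\int c_j\,d\pi_j^\circ,\qquad
 \widetilde c_j=c_j-a_j,\qquad p_j=\psi_j-a_j .
\]
Both $a_j$ and $\widetilde c_j$ depend only on the paths starting at $j$. We have
\begin{equation}\label{eq:split}
 \FF=\sum_jN_ja_j+\KK,\qquad
 \KK=|\omega|\int\widetilde c\,d\pi=\sum_jN_jp_j .
\end{equation}
For regular $\omega$ and $\omega'$, we claim that
\begin{equation}\label{eq:apriori}
 p_j\preceq\eta,\qquad w_j-w_j'\preceq h^d\eta,\qquad
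 \sup_{\BB_j}|\widetilde c_j-\widetilde c_j'|\preceq h\eta .
\end{equation}
Indeed, \eqref{eq:admissible} gives $w_j-\bar\mu(j)\preceq h^d\eta$. The midpoint rule and \eqref{eq:green} give $\int(\zeta_i(z)-\zeta_i([z]))\rho_1(z)\,dz\preceq h^2$. Thus \eqref{eq:representation} and \eqref{eq:regular} give $\|f\|_\infty\preceq\eta$. The bound on $p_j$ follows from \eqref{eq:potentials} and $a_j\preceq h^2$. Finally, $\widetilde c_j-\widetilde c_j'$ has zero integral under $\pi_j^\circ$, and its gradient on $\BB_j$ is $\tO(\eta)$ by \eqref{eq:gradc}.

Let $0<\lambda\le1$. A site $j$ is \emph{$\lambda$-separated} in $\omega$ if the following holds for each site $j'\ne j$ with $|j-j'|\le2r_1$: there is a unit vector $e$ with $e\cdot\nabla(c_{j'}-c_j)\ge\lambda h$ almost everywhere on $\BB_j$.

\begin{lemma}[Separation]\label{lem:separation}
If $d\ge3$, every site of a regular configuration is $1$-separated. If $d\le2$ and $h^{1/2}\le\lambda\le1/4$, a given site fails to be $\lambda$-separated in $\omega_{n-1}$ with probability $\tO(\sqrt\lambda)$.
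\end{lemma}

\begin{proof}
Take $e=(j-j')/|j-j'|$. By \eqref{eq:gradc}, on $\BB_j$,
\[
 e\cdot\nabla(c_{j'}-c_j)=Y+\tO(h^2),\qquad
 Y=2e\cdot A(j)(j-j')+e\cdot(\beta_{j'}-\beta_j).
\]
The first term of $Y$ is at least $2h$. For $d\ge3$ the second is $o(h)$, which proves the first claim.

For $d\le2$ it suffices to have $|Y|\ge2\lambda h$, since $e$ may be replaced by $-e$. Condition on first-period counts satisfying \eqref{eq:admissible}. Then $\E Y\ge h$, and $Y-\E Y$ is a sum of independent centered terms bounded by $Ch^2$. If $\Var Y\le\lambda h^2$, Chebyshev's inequality gives $\Pp(|Y|<2\lambda h)\le4\lambda$. Otherwise the Berry--Esseen theorem bounds this probability by $C\sqrt\lambda+Ch/\sqrt\lambda$. Sum over the $\tO(1)$ choices of $j'$.
\end{proof}

For regular $\omega,\omega'$, glue their plans along the common first marginal to obtain $(Z,J,J')$. We measure their disagreement at the site $j$ by
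\[
 \theta_j=\theta_j(\omega,\omega')=h^{-d}\,\Pp\bigl(J\ne J',\ j\in\{J,J'\}\bigr).
\]
Then $\theta_j\le C$ and $\|\pi_j-\pi_j'\|_{\rm TV}\le h^d\theta_j$. For a function $u$ on $\GG$, write $\langle u\rangle=h^d\sum_ju_j$.

\begin{proposition}[Stability and locality]\label{prop:locality}
There is $\gamma=\gamma(d,T)\in(0,1)$ with the following property. Let $\omega,\omega'$ be regular, and let $\mathcal S$ be the set of $\lambda$-separated sites of $\omega$. Let $\chi:\GG\to[0,1]$ be $\Lambda$-Lipschitz, where $\Lambda\ge1$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\langle|p-p'|^2\rangle\preceq\eta^2h^{2\gamma}$.
\item $h^2\langle\chi\theta^2\rangle\preceq\eta^2(\langle\chi\rangle+\Lambda h^\gamma)$.
\item If $\omega|_{\{\chi>0\}}=\omega'|_{\{\chi>0\}}$, then $h^2\langle\chi\theta^2\mathbf 1_{\mathcal S}\rangle\preceq\eta^2\Lambda h^\gamma/\lambda$.
\item If $\omega'=\omega+\delta_\yy$ and $\yy$ starts at $j\in\mathcal S$, then $h^2\theta_j^2\preceq\eta^2h/\lambda$.
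\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Delta_j=|p_j-p_j'|$ and $u_j=(\widetilde c_j-p_j)-(\widetilde c_j'-p_j')$. Define
\[
 \Gamma=u_{J'}(Z)-u_J(Z)
 =\bigl(\widetilde c_{J'}-p_{J'}-f\bigr)(Z)+\bigl(\widetilde c_J'-p_J'-f'\bigr)(Z).
\]
Both terms on the right are nonnegative.

\emph{Lower bound for $\Gamma$.} Let $j\in\mathcal S$ and $j'\ne j$, and put $v=\widetilde c_{j'}-p_{j'}-\widetilde c_j+p_j$. On the event $\mathcal E=\{\{J,J'\}=\{j,j'\}\}$ we have $Z\in\BB_j$, $|j-j'|\le2r_1$, and $\Gamma\ge|v(Z)|$. By separation and Fubini's theorem, $\{|v|\le b\}\cap\BB_j$ has volume $\tO(h^{d-2}b/\lambda)$. Hence $\Pp(\mathcal E)\le\tO(h^{d-2}b/\lambda)+\E[\Gamma;\mathcal E]/b$ for all $b>0$. Optimizing in $b$ and summing over the $\tO(1)$ sites $j'$ gives
\begin{equation}\label{eq:margin}
 \lambda h^{d+2}\theta_j^2\preceq\E\bigl[\Gamma;\ j\in\{J,J'\}\bigr]\qquad(j\in\mathcal S).
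\end{equation}

\emph{Upper bound for $\Gamma$.} We have the identity
\begin{equation}\label{eq:gap}
 \E[\chi_J\Gamma]=\sum_j\chi_j\int u_j\,d(\pi_j'-\pi_j)+\E[(\chi_J-\chi_{J'})u_{J'}(Z)].
\end{equation}
The same identity holds for $\E[\chi_{J'}\Gamma]$, with $u_J$ in the last term. Let $I$ be the set of sites $j$ with $\omega|_{\{j\}}\ne\omega'|_{\{j\}}$; outside $I$ we have $\widetilde c_j=\widetilde c_j'$. Use \eqref{eq:apriori} and $|\chi_J-\chi_{J'}|\preceq\Lambda h\mathbf 1_{\{J\ne J'\}}$ in \eqref{eq:gap}. Combining the result with \eqref{eq:margin} gives
\begin{equation}\label{eq:caccioppoli}
 \lambda h^2\langle\chi\theta^2\mathbf 1_{\mathcal S}\rangle
 \preceq h\eta\langle\chi\theta\mathbf 1_I\rangle+\eta\langle\Delta\rangle
 +\Lambda h\langle\theta(\Delta+h\eta)\rangle .
\end{equation}
For $d\ge3$, take $\lambda=\Lambda=1$ and $\chi=1$. Since $\mathcal S=\GG$ and $\Delta\preceq\eta$, Young's inequality gives
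\begin{equation}\label{eq:global}
 h^2\langle\theta^2\rangle\preceq\eta^2 .
\end{equation}
For $d\le2$ this holds trivially, because $\eta=h$.

\emph{Proof of (a).} By \eqref{eq:gradc}, \eqref{eq:regular}, and \eqref{eq:global},
\[
 \|\nabla(f-f')\|_{L^1}\le C\,\E|\nabla c_J(Z)-\nabla c_{J'}'(Z)|
 \preceq\eta+h\langle\theta\rangle\preceq\eta .
\]
Convolve the even periodic extension of $f-f'$ with a kernel of mass one, frequencies at most $K\le1/h$, and first absolute moment $O(1/K)$. The nonconstant coefficients that remain are controlled by \eqref{eq:regular}. The constant term is controlled by $\int(f-f')\rho_1=0$. We obtain
\[
 \|f-f'\|_{L^1}\preceq\eta/K+K^{d+\kappa}\eta h^{1/6}\preceq\eta h^{2\gamma},
\]
on taking $K=h^{-2\gamma}$ with $\gamma=1/(12(d+\kappa+1))$. On $\supp\pi_j$ we have $p_j'-p_j\le\widetilde c_j'-\widetilde c_j+f-f'$. Integrate this against $\pi_j$, argue symmetrically, and sum over $j$. This gives $\langle\Delta\rangle\preceq h\eta+\eta h^{2\gamma}$. Since $\Delta\preceq\eta$, (a) follows.

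\emph{Proof of (b) and (c).} By (a) and \eqref{eq:global}, the last two terms of \eqref{eq:caccioppoli} are $\tO(\Lambda\eta^2h^\gamma)$. This proves (c). Part (b) is trivial for $d\le2$. For $d\ge3$ it follows from \eqref{eq:caccioppoli} with $\lambda=1$ and Young's inequality.

\emph{Proof of (d).} Here $I=\{j\}$ and $\|w-w'\|_1\le C/n$. Lemma~\ref{lem:onepath} gives $\widetilde c_j-\widetilde c_j'\preceq h/m_1$ on $\BB_j$. Thus \eqref{eq:gap} with $\chi=1$ gives $\E\Gamma\preceq h/n$. Now use \eqref{eq:margin} and $1/m_1\le C\eta^2$.
\end{proof}

\subsection{The central limit theorem}\label{sec:clt}

Set $\lambda=h^{\gamma/(d+4)}$, so that $\lambda\ge h^{1/5}$. Partition $\GG$ into $O(\lambda^{-d})$ boxes, called \emph{blocks}, with sides between $\lambda$ and $3\lambda$. For each block $B$ define
\[
 \KK_B(\omega)=\E_\Xi\,\KK(\omega^B),\qquad
 \mathsf R=\KK-\sum_B\KK_B .
\]
The functional $\KK_B$ depends only on $\omega|_B$.

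\begin{lemma}[Block approximation]\label{lem:blocks}
We have
\[
 \Var\mathsf R(\omega_n)\preceq n\eta^2\sqrt\lambda,\qquad
 \|\KK_B(\Xi)-\E\KK_B(\Xi)\|_4^2\preceq n\eta^2\lambda^d .
\]
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega^+=\omega+\delta_\yy$ be regular, where $\yy$ starts at $j$. Put $b=\widetilde c_j^{\,+}-\widetilde c_j$. This function depends only on $\yy$ and $\omega|_{\{j\}}$. It satisfies $\int b\,d\pi_j^\circ=0$ and $b\preceq h/m_1$ on $\BB_j$. Integrating each dual constraint against the other configuration's plan gives
\[
 p_j+|\omega^+|\int b\,d\pi_j^+\le D_\yy\KK(\omega)\le p_j^++|\omega|\int b\,d\pi_j .
\]
Replacing $|\omega|$ and $|\omega^+|$ by $n$ costs $\tO(hn^{-1/2})$. If $j$ is $\lambda$-separated in $\omega$, Proposition~\ref{prop:locality}(d) therefore gives
\begin{equation}\label{eq:addone}
 D_\yy\KK(\omega)-p_j^\circ-n\int b\,d\pi_j
 \preceq|p_j-p_j^\circ|+|p_j^+-p_j^\circ|+\eta\lambda .
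\end{equation}
For every $j$, we have
\begin{equation}\label{eq:crude}
 D_\yy\KK(\omega)\preceq\eta+h\,\theta_j(\omega,\omega^\circ).
\end{equation}
For $d\le2$ this follows directly from the two-sided bound above. For $d\ge3$ it follows from \eqref{eq:addone} and $\int b\,d\pi_j=\int b\,d(\pi_j-\pi_j^\circ)$.

Now let $\omega=\omega_{n-1}$ and $\yy=[X^{(n)}]$, and let $B$ be the block containing $j$. By \eqref{eq:ES} and Jensen's inequality,
\[
 \Var\mathsf R(\omega_n)\le n\,\E\bigl(D_\yy\KK(\omega)-D_\yy\KK(\omega^B)\bigr)^2 .
\]
Given $(\omega,\Xi)$, each site has probability $O(h^d)$ of being $j$. By exchangeability, the same is true given $(\omega^+,\Xi)$ when $\omega^+$ is regular. Call a site \emph{interior} if its distance to all other blocks exceeds $\lambda^2$. We split the expectation into three parts.

\emph{The site $j$ is not $\lambda$-separated in $\omega$.} This occurs only for $d\le2$. By Lemma~\ref{lem:separation} and \eqref{eq:crude}, it contributes $\tO(\eta^2\sqrt\lambda)$.

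\emph{The site $j$ is not interior.} For each block, choose a $\lambda^{-2}$-Lipschitz cutoff $\chi$ equal to $1$ on its noninterior sites, with $\langle\chi\rangle\le C\lambda^{d+1}$. Apply \eqref{eq:crude} and Proposition~\ref{prop:locality}(b) to $\omega$ and to $\omega^B$. Summing over blocks gives
\[
 \tO\bigl(\eta^2\lambda^{-d}(\lambda^{d+1}+\lambda^{-2}h^\gamma)\bigr)=\tO(\eta^2\lambda).
\]

\emph{The site $j$ is interior and $\lambda$-separated in $\omega$.} Since $2r_1<\lambda^2$, it is also $\lambda$-separated in $\omega^B$. Apply \eqref{eq:addone} to both configurations, with the same function $b$. The two integral terms differ by $\tO(h\theta_j(\omega,\omega^B))$. Bound this by Proposition~\ref{prop:locality}(c), with $\chi=\min\{1,\operatorname{dist}(\cdot,\GG\setminus B)/\lambda^2\}$. Bound the four terms involving $p_j^\circ$ by Proposition~\ref{prop:locality}(a). Summing over blocks gives
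\[
 \tO\bigl(\eta^2\lambda^{-d}(\lambda^{-3}h^\gamma+h^{2\gamma})+\eta^2\lambda^2\bigr)=\tO(\eta^2\lambda).
\]
This proves the first claim.

For the second, note that $D_\yy\KK_B(\Xi)=\mathbf 1_{\{\yy_1\in B\}}\E[D_\yy\KK(\Xi)\mid\Xi|_B]$. Use \eqref{eq:crude} and Proposition~\ref{prop:locality}(b), with a $\lambda^{-1}$-Lipschitz cutoff around $B$. Outside a negligible event,
\[
 \sum_{\yy:\,\yy_1\in B}n\bar\mu(\yy)|D_\yy\KK(\Xi)|^2\preceq n\eta^2\lambda^d,
 \qquad D_\yy\KK(\Xi)\preceq h .
\]
Since $h^2\le n\eta^2\lambda^d$, conditional Jensen and \eqref{eq:moment} finish the proof.
\end{proof}

\begin{lemma}[Fixing the sample size]\label{lem:depoisson}
Let $\mathcal P$ be a partition of $\GG$, depending on $n$, with $\max_{P\in\mathcal P}\sum_{j\in P}\bar\mu(j)\to0$. Let $Y_P$ depend only on $\omega|_P$ and satisfy $\E Y_P(\Xi)=0$. Put $Y=\sum_PY_P$.
\begin{enumerate}[label=(\roman*)]
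\item For $q\ge1$ and large $n$, $\|Y(\omega_n)\|_q\le C\|Y(\Xi)\|_q$.
\item Suppose $\E Y(\Xi)^2\to1$, $\sum_P\E Y_P(\Xi)^4\to0$, and $\Cov(Y(\Xi),|\Xi|)=o(\sqrt n)$. Then $Y(\omega_n)\Longrightarrow\NN(0,1)$, with convergence of the first two moments.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of $\omega_n$ is that of $\Xi$ given $|\Xi|=n$. Split $\mathcal P$ into two groups, each of mass at most $2/3$. By Stirling's formula, the restriction of $\omega_n$ to either group has bounded density with respect to the restriction of $\Xi$. Under $\Xi$, each partial sum has $L^q$ norm at most $\|Y(\Xi)\|_q$ by Jensen's inequality. This proves (i).

For (ii), fix $K$ and split $\mathcal P$ into $K$ groups of mass $1/K+o(1)$. One group contributes variance at most $2/K$. Let $Y'$ be the sum over the others. Fourier inversion gives
\[
 \E e^{itY'(\omega_n)}=\frac1{2\pi\sqrt n\,\Pp(|\Xi|=n)}
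 \int_{|v|\le\pi\sqrt n}\E\exp\Bigl(itY'(\Xi)+iv\frac{|\Xi|-n}{\sqrt n}\Bigr)dv .
\]
The independent Poisson count of the omitted group bounds the integrand by $e^{-cv^2/K}$. By Lyapunov's theorem, along subsequences the integrand converges to $e^{-(at^2+2btv+v^2)/2}$, where $|1-a|+b^2\le4/K$. The left side then converges to $e^{-(a-b^2)t^2/2}$. By (i), $\|(Y-Y')(\omega_n)\|_2\le CK^{-1/2}$. Letting $K\to\infty$ proves weak convergence. The moments converge by (i) with $q=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
The upper bound in \eqref{eq:var} was proved in Section~\ref{sec:config}. The lower bound, $\Var\FF(\omega_n)\ge cn\eta^2$, is proved in Section~\ref{sec:variance}. Below, moments are taken under $\Xi$ unless $\omega_n$ is indicated.

Put $b_0=n^{-1}\Cov(\sum_jN_ja_j+\sum_B\KK_B,|\Xi|)$. By the Mecke formula, $b_0$ is an average add-one cost, so $b_0\preceq h$. Let $U_j$ and $K_B$ be the centered versions of $N_j(a_j-b_0)$ and $\KK_B$. Set
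\[
 Y_B=K_B+\sum_{j\in B}U_j,\qquad \sigma_n^2=\sum_B\E Y_B^2 .
\]
Then $\sum_BY_B$ is uncorrelated with $|\Xi|$. By \eqref{eq:split}, $\FF=\mathsf R+\sum_BY_B+\text{const}$ on configurations of mass $n$. The variance lower bound and Lemmas~\ref{lem:blocks} and~\ref{lem:depoisson}(i) give
\[
 \sigma_n^2\ge cn\eta^2,\qquad \Var\mathsf R(\omega_n)=o(\sigma_n^2),\qquad
 \|K_B\|_4\preceq\lambda^{d/2}\sigma_n .
\]
In particular $\sum_j\E U_j^2\preceq\sigma_n^2$. By Lemma~\ref{lem:onepath} and \eqref{eq:moment}, $\|U_j\|_q\preceq h\sqrt{m_1}\le Ch^{1/2}\sigma_n$ for each fixed $q$. Truncating at $h^{1/4}\sigma_n$ and taking $q=4d$ gives $\sum_j\E U_j^4\preceq h^{1/2}\sigma_n^4$.

Some blocks might carry a large share of the variance, so we split them into sites. Call $B$ \emph{heavy} if $\E Y_B^2>\lambda^{d/2}\sigma_n^2$. There are at most $\lambda^{-d/2}$ heavy blocks. The sum of their $K_B$ therefore has $L^2$ norm $\tO(\lambda^{d/4}\sigma_n)$, both under $\Xi$ and under $\omega_n$. We discard this sum.

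What remains is a sum of independent terms: $U_j$ for sites in heavy blocks, and $Y_B$ for the other blocks. For the latter, independence of the $U_j$ gives
\[
 \E Y_B^4\le C\Bigl((\E Y_B^2)^2+\E K_B^4+\sum_{j\in B}\E U_j^4\Bigr).
\]
The fourth moments of all remaining terms thus sum to $\tO((\lambda^{d/2}+h^{1/2})\sigma_n^4)=o(\sigma_n^4)$. After division by $\sigma_n$, Lemma~\ref{lem:depoisson}(ii) applies. It gives $\Var\FF(\omega_n)\sim\sigma_n^2$ and \eqref{eq:clt}.

Finally, $S_n\ge ch^2$, because the first state must be moved to the grid. Hence $S_n/\E S_n\to1$ in probability by \eqref{eq:var}. The variable $2\sqrt{\E S_n}(\sqrt{S_n}-\sqrt{\E S_n})$ equals $S_n-\E S_n$ times a factor in $[0,2]$ that tends to $1$ in probability. The squares of the variables in \eqref{eq:clt} are uniformly integrable, since their means equal that of the limit. The assertion for $\sqrt{S_n}$ follows.
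\end{proof}

\subsection{Bootstrap consistency}

We compare the costs under two nearby laws. A change of size $\varepsilon$ in the reference law, or in the sampling law, is bounded a priori only by $\tO(\varepsilon h)$. When both laws change together, the leading terms cancel.

\begin{proposition}[Comparison of two models]\label{prop:models}
Let $\rho$ and $\widetilde\rho$ satisfy Assumption~\ref{ass}, and suppose $\|\widetilde\rho-\rho\|_{C^\kappa}\le\varepsilon\le c$. Let $\widetilde S_n$ be the statistic $S_n$ for the law $\widetilde\rho$. There is a coupling with
\[
 \E(\widetilde S_n-S_n)_+\preceq\varepsilon h^2+h\sqrt{\varepsilon/n}.
\]
\end{proposition}

\begin{proof}
Put $C_3=2/\min\rho$ and $\rho^\dagger=\rho+(\widetilde\rho-\rho)/(C_3\varepsilon)$. This is a density bounded below by $\rho/2$. Start with a sample from $\rho$. Independently replace each path, at rate one, by a fresh draw from $\rho^\dagger$. At time $\tau$ the paths are independent with density $\rho_\tau=e^{-\tau}\rho+(1-e^{-\tau})\rho^\dagger$. We have $\rho_{\tau_1}=\widetilde\rho$ for some $\tau_1\le C\varepsilon$.

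Let $\mathcal L$ be the generator of the rounded configuration. Define $V_t$ at time $\tau$ with reference law $\rho_\tau$. For a fixed configuration it is Lipschitz in $\tau$ by \eqref{eq:rosenblatt}. Let $\partial^+$ denote its upper right derivative. All preceding estimates hold uniformly in $\tau$.

At each time, outside a negligible event, the current configuration and all its one-path replacements are admissible. Indeed, there are $O(n^2)$ replacements, and each has the law of the sample conditioned on an event of probability at least $c/n$. We claim that in this case
\begin{equation}\label{eq:drift}
 (\partial^++\mathcal L)V_t(x,y)\le\ell^Ch^2\qquad\text{at every near pair}.
\end{equation}

Write $k=k_\tau^x$ and $w=w^y$. Let $k^\dagger$ be the conditional density of the next state given $x$ under $\rho^\dagger$. Let $\bar\mu^\dagger$ be the rounded law of $\rho^\dagger$, and $w^\dagger$ its next-state law given $y$. Direct computation gives
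\[
 \partial_\tau k=q\,(k^\dagger-k),\quad q=\frac{\rho^\dagger_{1:t}(x)}{\rho_{\tau,1:t}(x)};
 \qquad
 \mathcal Lw=q'\,(w^\dagger-w),\quad q'=\frac{(n+1)\bar\mu^\dagger(y)}{N_y+1}.
\]
Here the subscript $1{:}t$ denotes a prefix marginal. Admissibility gives $q'-q\preceq h$, and both $W_1(k,w)$ and $W_1(k^\dagger,w^\dagger)$ are $\tO(h)$. With \eqref{eq:potentials}, we obtain the cancellation
\begin{equation}\label{eq:cancel}
 \int f\,\partial_\tau k+\sum_j\psi_j\,\mathcal Lw_j\preceq h^2 .
\end{equation}

Next, sum \eqref{eq:compare} over all jumps, weighted by their rates. The jumps that change $w$ have total rate $O(m_t)$, and each changes it by $O(1/m_t)$ in total variation. By Lemma~\ref{lem:onepath}, replacing $\psi'$ by $\psi$ therefore costs $\tO(h^2)$. Thus
\[
 \mathcal LV_t\le\sum_j\psi_j\,\mathcal Lw_j+\int\mathcal LV_{t+1}\,d\pi+\tO(h^2).
\]
The argument for \eqref{eq:compare} also applies to a change of the source. The normalized potentials are uniformly Lipschitz and unique, so they depend continuously on $\tau$. Fatou's lemma for the bounded difference quotients then gives
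\[
 \partial^+V_t\le\int f\,\partial_\tau k+\int\partial^+V_{t+1}\,d\pi .
\]
Adding these bounds and using \eqref{eq:cancel} proves \eqref{eq:drift} by backward induction.

On the exceptional event, $(\partial^++\mathcal L)V_0\le Cn$. By Dynkin's formula, $\widetilde S_n-S_n$ is the sum of a drift and a martingale. By \eqref{eq:drift}, the positive part of the drift has mean $\tO(\varepsilon h^2)$. By Lemma~\ref{lem:onepath}, the martingale has variance $\tO(n\varepsilon(h/n)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Take $\varepsilon=n^{-1/2}h^{-1/3}$. By \eqref{eq:mesh}, $h\sqrt\varepsilon\le C\eta h^{1/2}$. The bound in Proposition~\ref{prop:models} is therefore at most
\[
 \delta_n=\ell^Cn^{-1/2}(h^{5/3}+\eta h^{1/2}).
\]
On the event \eqref{eq:pilot}, apply the proposition to $(\rho,\widetilde\rho_n)$ and to $(\widetilde\rho_n,\rho)$. Markov's inequality gives, for all $a\in\R$ and $b>0$,
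\begin{equation}\label{eq:levy}
 \Pp(S_n\le a-b)-\delta_n/b\le\Pp^*(S_n^*\le a)\le\Pp(S_n\le a+b)+\delta_n/b .
\end{equation}

If $d\le3$, then $\delta_n=o(\sqrt{\Var S_n})$ by \eqref{eq:var}. Choose $b$ with $\delta_n\ll b\ll\sqrt{\Var S_n}$. Then \eqref{eq:clt} and \eqref{eq:levy} give convergence in Kolmogorov distance. Consequently $(q^*_{n,1-\alpha}-\E S_n)/\sqrt{\Var S_n}$ tends in probability to the standard normal $(1-\alpha)$-quantile. This yields exact asymptotic coverage.

If $d\ge4$, take $b=n^{-1/2}h^{3/2}$, so that $\delta_n/b\to0$. Fix a small $\varepsilon'>0$. With probability tending to one, \eqref{eq:levy} shows that $q^*_{n,1-\alpha}+b$ is at least the $(1-\alpha-\varepsilon')$-quantile of $S_n$. This proves the coverage bound. Likewise, $q^*_{n,1-\alpha}-b$ is at most the $(1-\alpha+\varepsilon')$-quantile.

In both cases $\widehat r_n^{\,2}/\E S_n\to1$ in probability, because $b+\sqrt{\Var S_n}=o(h^2)$ and $\E S_n\ge ch^2$.
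\end{proof}

\section{Lower bounds for the variance}\label{sec:variance}

We prove $\Var\FF(\omega_n)\ge cn\eta^2$, using only the results up to Section~\ref{sec:config}. In both cases we condition on a $\sigma$-field $\mathcal H$ under which the remaining data split into independent pieces $\mathcal D_i$. Orthogonality of the projections on these pieces gives
\begin{equation}\label{eq:projection}
 \Var(\FF\mid\mathcal H)\ge\sum_i\Var\bigl(\E[\FF\mid\mathcal H,\mathcal D_i]\bigm|\mathcal H\bigr).
\end{equation}
Suppose $\omega'$ differs from $\omega$ only in the last states of paths with a fixed prefix $y\in\GG^{T-1}$. Keep an optimal coupling $(X,Y)$ for $\omega'$ up to date $T-1$, and continue it optimally for $\omega$. This shows that
\begin{equation}\label{eq:last}
 \FF(\omega')-\FF(\omega)\ge N_y\,\E\bigl[(V_{T-1}'-V_{T-1})(X_{1:T-1},y)\bigm|Y_{1:T-1}=y\bigr].
\end{equation}

\subsection{Dimensions one to three}

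Let $\mathcal H$ be generated by the rounded prefixes of length $T-1$. Work conditionally on $\mathcal H$, on the event that the conditions in \eqref{eq:admissible} that it determines hold. This event has probability tending to one.

The pieces are indexed by $y\in\GG^{T-1}$. The piece $\mathbf Z=(Z_1,\dots,Z_N)$ consists of the $N=N_y\asymp h^{-d_*}$ unrounded last states. They are independent with a density $\bar k$ that averages $k^x$ over the cell of $y$. There are $h^{-d(T-1)}\asymp n\eta^2$ pieces. By \eqref{eq:projection}, it suffices to show that $\Psi(\mathbf Z)=\E[\FF\mid\mathcal H,\mathbf Z]$ has variance at least $c$.

\paragraph{A perturbation of the last states.}
Fix a subspace of $C_c^\infty((0,1)^d)$ of dimension $d(T-1)+1$. It contains a function $\zeta$, with norm equal to a small fixed constant, such that
\begin{equation}\label{eq:orthogonal}
 \nabla_x\int\zeta\,k^x\Big|_{x=y}=0,\qquad
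 g:=-\diver(\bar k\nabla\zeta)/\bar k\quad\text{satisfies}\quad|g|\le1 .
\end{equation}
The first condition prevents the earlier periods from compensating for the perturbation. The subspace contains no nonzero constant, so $\Var\zeta([Z_1])\ge c$. Hence
\[
 \Sigma=N^{-1/2}\sum_{i=1}^N\bigl(\zeta([Z_i])-\E\zeta([Z_1])\bigr)
 \qquad\text{satisfies}\qquad\E\Sigma_+\ge c .
\]

Form $\mathbf Z'$ by replacing each $Z_i$ independently, with probability $N^{-1/2}$, by a draw from $(1+g)\bar k$. The likelihood ratio of $\mathbf Z'$ with respect to $\mathbf Z$ has second moment at most $(1+1/N)^N\le e$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tilt}
 \E|\Psi(\mathbf Z')-\Psi(\mathbf Z)|\le(1+\sqrt e)\sqrt{\Var\Psi(\mathbf Z)}.
\end{equation}
For the same reason, both resulting configurations $\omega,\omega'$ are admissible outside a negligible event.

\paragraph{Its effect on the cost.}
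Fix $x$ near $y$, and let $f,\psi,w$ belong to the last-period problem for $\omega$ at $(x,y)$. Duality gives
\[
 N(V_{T-1}'-V_{T-1})(x,y)\ge N\sum_j\psi_j(w_j'-w_j).
\]
Given $\mathbf Z$, the right side is a sum of independent terms of size $\tO(h)$, with total variance $\tO(\sqrt Nh^2)$. Since $d\le3$, we have $\sqrt Nh^2\le Ch^{1/2}$. By Bernstein's inequality, the sum is within $o(1)$ of its conditional mean outside a negligible event. By \eqref{eq:potentials} and $W_1(\bar k,w)\preceq h$, that mean is
\[
 \sqrt N\Bigl(\int\psi_{[z]}(1+g)\bar k\,dz-\sum_j\psi_jw_j\Bigr)
 =-\sqrt N\int fg\,\bar k+\tO(\sqrt Nh^2).
\]
In the last period $\nabla f(Z)=2(Z-J)$. Since $\|\bar k-k^x\|_\infty\preceq h$, integration by parts and Taylor's formula give
\[
 \int fg\,\bar k=\int\nabla f\cdot\nabla\zeta\;\bar k
 =2\int\zeta\,d(k^x-w)+\tO(h^2)=-2N^{-1/2}\Sigma+\tO(h^2).
\]
The last equality uses \eqref{eq:orthogonal} and the midpoint rule.

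We conclude that $N(V_{T-1}'-V_{T-1})(x,y)\ge2\Sigma-o(1)$ outside a negligible event. Both values are Lipschitz in $x$. A union bound over an $n^{-2}$-net therefore makes this simultaneous for all $x$ near $y$. By Lemma~\ref{lem:structure}, only such $x$ occur in \eqref{eq:last}. Thus $\FF(\omega')-\FF(\omega)\ge2\Sigma-o(1)$, and
\[
 \E|\Psi(\mathbf Z')-\Psi(\mathbf Z)|\ge\E\bigl[\FF(\omega')-\FF(\omega);\ \Sigma>0\bigr]
 \ge2\E\Sigma_+-o(1)\ge c .
\]
Together with \eqref{eq:tilt}, this proves the lower bound for $d\le3$.

\subsection{Dimensions four and higher}

Divide $\GG$ into cubes of $3^d$ sites and a leftover set. For each $y\in\GG^{T-1}$, this divides the paths with prefix $y$ into classes according to their last state. Let $\mathcal H$ be generated by the class counts. The pieces are the contents of the classes.

Fix a large integer $K$. Call a class \emph{loaded} if it comes from a full cube, holds exactly $2dK$ paths, and satisfies $N_y\le Ch^{-d}$. There are $\asymp n$ full-cube classes, each of probability $\asymp1/n$. Hence the expected number of loaded classes is at least $c_Kn$.

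In a loaded class, each of two arrangements has conditional probability at least $c_K$. In the first, all last states lie at the center $j_0$ of the cube. In the second, $K$ of them lie at each of the $2d$ sites $j_0\pm he_i$, where $e_1,\dots,e_d$ is the standard basis. We show that the second arrangement lowers $\FF$ by at least $h^2$, whatever the remaining data.

Fix any history $x$ and an optimal last-period plan for the first arrangement. Let $Z$ have the law of the source point, given that it is sent to $j_0$. Its density is at most $CN_y/K\le C/(Kh^d)$. If $\bar z$ is its vector of coordinatewise medians, then $\E|Z-\bar z|\ge cK^{1/d}h$.

Choose $i\in\{1,\dots,d\}$ uniformly and independently, and redirect $Z$ to $j_0+h\operatorname{sgn}(Z_i-\bar z_i)e_i$. This gives a plan for the second arrangement. Per unit of redirected mass, its cost changes by
\[
 h^2-2h\,\E|Z_i-\bar z_i|\le h^2(1-cK^{1/d})\le-h^2
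\]
for $K$ large. The bound is uniform in $x$, so \eqref{eq:last} shows that $\FF$ decreases by at least $h^2$.

Each loaded class therefore contributes at least $ch^4$ to \eqref{eq:projection}. It follows that $\Var\FF(\omega_n)\ge cnh^4=cn\eta^2$. This completes the proof of Theorem~\ref{thm:clt}. \qed

\section*{Statement on AI use}

This paper was written by an AI system. Its proofs have not been independently refereed.

\end{document}
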